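\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\fund}{\mathcal F}
\newcommand{\rapid}{\mathscr R}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\PSL}{PSL}

\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Horocycle flows on Abelian covers]{Abelian covers of hyperbolic
surfaces: a short proof of the mixing asymptotics for horocycle flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Flaminio and Ravotti showed that correlations of the horocycle flow on a
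$\Z^d$-cover of a compact hyperbolic surface have a complete asymptotic
expansion in inverse powers of $\log t$. We give a short proof, with the same
observables and an explicit leading constant. It combines a first order
differential inequality for matrix coefficients with an interpolation argument,
which replaces the study of how irreducible subspaces vary with the character.
\end{abstract}

\maketitle

\section{Introduction}

Over a closed hyperbolic surface, the horocycle flow mixes at a polynomial rate
governed by the spectral gap of the Laplacian \cite{Rat}. On an infinite Abelian
cover there is no gap and the volume is infinite. The flow then has a continuum
of ergodic invariant Radon measures \cite{BaLe,Sar}, and its correlations with
respect to the volume tend to zero. \emph{Krickeberg mixing} asks for a rescaling
after which they converge to the product of the integrals of the observables.

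For the geodesic flow on a $\Z^d$-cover, this property is due to Oh and Pan
\cite{OhPan}. Dolgopyat, N\'andori and P\`ene \cite{DNP} obtained an expansion
to all orders using symbolic dynamics and transfer operators, and Ceki\'c,
Lefeuvre and Mu\~noz-Thon \cite{CLM} have recently treated a wide class of
Anosov flows by semiclassical analysis. Flaminio and Ravotti \cite{FR} proved
the expansion for the horocycle flow by representation theory, with a geometric
formula for the leading constant. They also pointed out that the horocycle case
can be reduced to the geodesic one.

The work \cite{FR} is the closest to ours. It decomposes the correlation along
the characters of $\Z^d$, discards all but one irreducible component by Ratner's
theorem, and computes the leading coefficient of that component on each pair of
rotation eigenvectors. The coefficient must then be shown to be smooth in the
character. This is delicate, because at the trivial character the component
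breaks up into the trivial representation and discrete series.

We keep the decomposition into characters and the final use of Laplace's method,
and shorten what lies between them. One differential inequality, valid for all
smooth vectors in all series, replaces both Ratner's theorem and its refinement
in \cite{FR}. We compute no leading coefficient and differentiate no irreducible
subspace. Smoothness comes instead from the finite speed of the geodesic flow, by
interpolation.

The ingredients have a history. Deriving differential equations from the Casimir
operator goes back to Bargmann \cite{Bar} and Harish-Chandra, and the form used
here follows Ratner \cite{Rat} and Burger \cite{Bur}. In particular,
equation~\eqref{eq:ode} is the analogue for matrix coefficients of Ravotti's
equation for horocycle averages \cite[\S3]{Rav}. Lemma~\ref{lem:spectrum} is due
to Phillips and Sarnak \cite{PhSa} and to Katsuda and Sunada \cite{KaSu}. The
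interpolation is a version of Bernstein's principle that a function which is
rapidly approximated by trigonometric polynomials is smooth. Our contribution is
the way these are combined.

\subsection{The covers}

Let $\Gamma$ be a torsion-free cocompact lattice in $G=\PSL_2(\R)$, and let
$g\ge2$ be the genus of $S=\Gamma\backslash\mathbb H$. Fix a surjective
homomorphism $\Gamma\to\Z^d$, $d\ge1$, with kernel $\Gamma_0$, and put
\[
S_0=\Gamma_0\backslash\mathbb H,\qquad M=\Gamma\backslash G=T^1S,\qquad
M_0=\Gamma_0\backslash G=T^1S_0.
\]
We write $x\mapsto m.x$ for the deck transformation $m\in\Z^d$, and
$\fund\subset M_0$ for a relatively compact fundamental domain of the deck group.

Let $\omega_1,\dots,\omega_d$ be the real harmonic one-forms on $S$ whose periods
are the coordinates of $\Gamma\to\Z^d$. Their lifts to $S_0$ are exact, and their
primitives form a harmonic Lipschitz map
\[
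\xi\colon S_0\to\R^d,\qquad \xi(m.z)=\xi(z)+m.
\]
We also view $\xi$ as a map on $M_0$. The forms are linearly independent, so the
matrix $Q=\big(\int_S\omega_i\wedge*\omega_j\big)$ is positive definite. Set
\[
\sigma(\Gamma_0)=(\det Q)^{-1/2}.
\]

\subsection{The flows}

The group $G$ acts on functions on $M_0$ by $(\rho(a)f)(x)=f(xa)$, and this
action commutes with the deck group. We use the basis
\[
U=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
X=\begin{pmatrix}\frac12&0\\0&-\frac12\end{pmatrix},\qquad
V=\begin{pmatrix}0&0\\1&0\end{pmatrix}
\]
of $\mathfrak{sl}_2(\R)$. The horocycle flow is $h_t(x)=x\exp(tU)$, and the
geodesic flow is $x\mapsto xa_s$, where $a_s=\exp(sX)$. We denote by $\vol$ the
invariant probability measure on $M$ and also its lift to $M_0$.

\subsection{The expansion}

Let $\ell=1+|\xi|$. A smooth function $v$ on $M_0$ is \emph{rapidly decaying},
written $v\in\rapid$, if $\ell^kDv\in L^2(M_0)$ for all $k\ge0$ and all $D$ in
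the enveloping algebra of $\mathfrak{sl}_2(\R)$. Since $\ell$ is comparable to
$1+|m|$ on $m.\fund$, this is the class considered in \cite[\S3.3]{FR}. It
contains $\mathscr C_c^\infty(M_0)$.

\begin{bigthm}[Flaminio--Ravotti]\label{thm:main}
Given $v,w\in\rapid$, there are complex numbers $c_1,c_2,\dots$ such that, for
each $N\ge1$ and as $t\to+\infty$,
\begin{multline*}
\langle v\circ h_t,w\rangle
=\Big(\frac{g-1}{2}\Big)^{\frac d2}\sigma(\Gamma_0)\,
\frac{\vol(v)\vol(\overline w)}{(\log t)^{\frac d2}}\\
+\sum_{j=1}^N\frac{c_j}{(\log t)^{j+\frac d2}}
+O\big((\log t)^{-N-1-\frac d2}\big).
\end{multline*}
\end{bigthm}

If the measure is rescaled to give $M$ mass $c$, the constant $\sigma(\Gamma_0)$
is divided by $c$. For $\Gamma_0=[\Gamma,\Gamma]$ we have $\sigma(\Gamma_0)=1$.
Indeed, $Q$ is then the product of the unimodular intersection matrix and the
matrix of the Hodge star, whose square is $-1$.

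\begin{remark}
The paper \cite{FR} also reproves a theorem of Jakobson, Naud and Soares
\cite{JNS} on small eigenvalues of finite covers. That result is independent of
Theorem~\ref{thm:main}, and we do not revisit it.
\end{remark}

\subsection{Outline of the paper}

Section~\ref{sec:ode} proves the differential inequality. In
Section~\ref{sec:harmonic} we write the geodesic correlation as an integral of a
function $F_s(\theta)$ over the torus of characters. We show that the
$\theta$-derivatives of $F_s$ grow at most polynomially in $s$, and that near
$\theta=0$ the quantity $\partial_sF_s+\kappa F_s$ is exponentially small, for a
suitable function $\kappa(\theta)$. In Section~\ref{sec:proof} these two facts
give the smooth convergence of $e^{s\kappa}F_s$, and the theorem follows.

Besides basic analysis on compact manifolds, we use three classical facts.
\begin{enumerate}
\item[(F1)] The Casimir operator acts as a real scalar on the smooth vectors of
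an irreducible unitary representation of $G$ \cite[Ch.~VIII]{Kna}.
\item[(F2)] In a unitary representation of $G$ without non-zero invariant
vectors, every matrix coefficient tends to zero at infinity \cite{HM}.
\item[(F3)] The representation induced from a unitary character of a cocompact
lattice is an orthogonal direct sum of irreducible ones \cite[Ch.~1, \S2]{GGP}.
\end{enumerate}

\section{Decay of matrix coefficients}\label{sec:ode}

With $Y=\frac12(U+V)$ and $\Theta=\frac12(U-V)$, the Casimir operator is
\[
\square=-X^2-Y^2+\Theta^2=-X^2-X-VU.
\]
On functions annihilated by $\Theta$ it is the non-negative Laplacian $\Delta$ of
the surface. In this section $\rho$ is any non-trivial irreducible unitary
representation of $G$, and $\square=\lambda\in\R$ on its smooth vectors. Put
\[
\alpha=\alpha(\lambda)=\tfrac12-\sqrt{\tfrac14-\lambda},
\]
where the root is taken in $\R_{\ge0}\cup i\R_{>0}$. Thus
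$\alpha(1-\alpha)=\lambda$ and $\Re\alpha\le\frac12$. For a smooth vector $v$,
let
\[
\|v\|_W^2=\|v\|^2+\|Xv\|^2+\|Uv\|^2+\|Vv\|^2.
\]

\subsection{A first order inequality}

\begin{lemma}\label{lem:ode}
Let $v,w$ be smooth vectors, let $y(s)=\langle\rho(a_s)v,w\rangle$, and let
$R=\|v\|_W\|w\|_W$. For all $s\ge0$ the following hold.
\begin{enumerate}
\item[(i)] $|y'(s)+\alpha y(s)|\le4Re^{-s/2}$.
\item[(ii)] If $0<\delta\le\frac14$ and $\lambda\notin(0,\delta)$, then
$|y(s)|\le17Re^{-\delta s}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\rho(a_s)V=e^{-s}V\rho(a_s)$, and $V$ is skew-symmetric. Hence
\begin{equation}\label{eq:ode}
y''+y'+\lambda y=-\langle\rho(a_s)VUv,w\rangle
=e^{-s}\langle\rho(a_s)Uv,Vw\rangle .
\end{equation}
In terms of $z=y'+\alpha y$, the left side is $z'+(1-\alpha)z$. Since
$\Re(1-\alpha)\ge\frac12$,
\[
|z(s)|\le e^{-s/2}|z(0)|+R\int_0^se^{-(s-r)/2}e^{-r}\diff r
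\le\big(|z(0)|+2R\big)e^{-s/2}.
\]
Moreover $|\alpha|^2\le|\alpha(1-\alpha)|=|\lambda|$ and
$\lambda\|v\|^2=\|Xv\|^2+\Re\langle Uv,Vv\rangle$, so
$|\alpha|\,\|v\|\le\|v\|_W$. Therefore
$|z(0)|=|\langle Xv+\alpha v,w\rangle|\le2R$, which proves~(i).

For (ii), we integrate $(e^{\alpha s}y)'=e^{\alpha s}z$. If $\lambda\ge\delta$,
then $\Re\alpha\ge\alpha(\delta)\ge\delta$, and integrating from $0$ gives
\[
|y(s)|\le Re^{-\delta s}+4R\int_0^se^{-\delta(s-r)}e^{-r/2}\diff r
\le17Re^{-\delta s}.
\]
If $\lambda\le0$, then $\alpha\le0$, so $e^{\alpha s}y(s)\to0$ by (F2).
Integrating from $\infty$ gives
$|y(s)|\le\int_s^\infty|z(r)|\diff r\le8Re^{-s/2}$.
\end{proof}

\subsection{Positive Casimir parameters}

The next lemma is a small part of Bargmann's classification \cite{Bar}.

\begin{lemma}\label{lem:spherical}
If $\lambda>0$, some non-zero smooth vector is annihilated by $\Theta$.
\end{lemma}

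\begin{proof}
Fourier expansion along the circle $\exp(\R\Theta)$ gives a smooth vector
$f\neq0$ with $\Theta f=inf$ for some $n\in\Z$. The operators $E_\pm=X\pm iY$
satisfy $[\Theta,E_\pm]=\pm iE_\pm$ and
$E_\pm^*E_\pm=\square-\Theta^2\mp i\Theta$. So $E_\pm f$ is an eigenvector of
$\Theta$ with eigenvalue $i(n\pm1)$, and
\[
\|E_\pm f\|^2=\big(\lambda+n(n\pm1)\big)\|f\|^2>0.
\]
After $|n|$ steps we reach the eigenvalue $0$.
\end{proof}

\section{Fourier analysis on the cover}\label{sec:harmonic}

From now on we fix $v,w\in\rapid$ and take $s\ge0$. Constants may depend on $v$
and $w$, but not on $s$ or on the character $\theta$.

\subsection{Twisted correlations}

Write $\T^d=\R^d/\Z^d$ and $e(r)=e^{2\pi ir}$. For $\theta\in\T^d$, call a
function on $M_0$ or $S_0$ \emph{$\theta$-automorphic} if
$f(m.x)=e(\theta\cdot m)f(x)$ for all $m\in\Z^d$. Let $H_\theta$ be the Hilbert
space of such functions on $M_0$, with the norm of $L^2(\fund)$. The action
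$\rho$ on $H_\theta$ is the unitary representation induced from a character of
$\Gamma$, and its smooth vectors are the smooth functions in $H_\theta$. An
invariant vector is a constant function, so it vanishes unless $\theta=0$.

Define
\[
v_\theta(x)=\sum_{m\in\Z^d}e(-\theta\cdot m)\,v(m.x),\qquad
F_s(\theta)=\langle\rho(a_s)v_\theta,w_\theta\rangle_{H_\theta},
\]
where $w_\theta$ is defined like $v_\theta$. For every $D$ in the enveloping
algebra, the Cauchy--Schwarz inequality gives
\[
\sum_m\|Dv\|_{L^2(m.\fund)}\le C\|\ell^dDv\|_{L^2(M_0)}<\infty .
\]
Hence $v_\theta$ is a smooth vector of $H_\theta$, and
$Dv_\theta=(Dv)_\theta$ has norm bounded independently of $\theta$. Unfolding the
integral over $\fund$, we find
\[
F_s(\theta)=\sum_{m\in\Z^d}e(-\theta\cdot m)\,p_m(s),\qquad
p_m(s)=\int_{M_0}v(m.xa_s)\,\overline{w(x)}\diff\vol(x).
\]
In particular,
\begin{equation}\label{eq:fourier}
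\langle\rho(a_s)v,w\rangle=p_0(s)=\int_{\T^d}F_s(\theta)\diff\theta .
\end{equation}

For functions on $\T^d$ we use the Sobolev norms
$|f|_k^2=\sum_m(1+|m|)^{2k}|\widehat f(m)|^2$.

\begin{lemma}\label{lem:growth}
For every integer $k\ge0$ we have
$|F_s|_k+|\partial_sF_s|_k\le C_k(1+s)^{k+d}$.
\end{lemma}

\begin{proof}
Let $L$ be a Lipschitz constant for $\xi$. From $m=\xi(m.xa_s)-\xi(xa_s)$ and
$|\xi(xa_s)|\le|\xi(x)|+Ls$ we get
\[
1+|m|\le(1+Ls)\,\ell(m.xa_s)\,\ell(x).
\]
The map $x\mapsto m.xa_s$ preserves the volume, so by Cauchy--Schwarz
\[
(1+|m|)^{k+d}\,|p_m(s)|\le(1+Ls)^{k+d}\,\|\ell^{k+d}v\|\,\|\ell^{k+d}w\|.
\]
Since $\sum_m(1+|m|)^{-2d}<\infty$, this bounds $|F_s|_k$. Differentiating in $s$
replaces $v$ by $Xv\in\rapid$.
\end{proof}

\subsection{The bottom of the spectrum}

Let $0\le\lambda_0(\theta)\le\lambda_1(\theta)\le\cdots$ be the eigenvalues of
$\Delta$ on $\theta$-automorphic functions on $S_0$, counted with multiplicity.
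As $S$ is connected, $\lambda_0(0)=0<\lambda_1(0)$.

\begin{lemma}[\cite{PhSa,KaSu}]\label{lem:spectrum}
The functions $\lambda_0$ and $\lambda_1$ are continuous on $\T^d$, and
$\lambda_0(\theta)>0$ for $\theta\ne0$. Near $0$, the function $\lambda_0$ is
smooth and
\[
\lambda_0(\theta)=\frac{\pi}{g-1}\,\theta\cdot Q\theta+O(|\theta|^3).
\]
\end{lemma}

\begin{proof}
An eigenfunction with eigenvalue $0$ is constant, which forces $\theta=0$. Now
lift $\theta$ to $\R^d$ and put $\omega=\sum_j\theta_j\omega_j$. Since $\xi$ is
harmonic, multiplication by $e(\theta\cdot\xi)$ conjugates $\Delta$ on
$\theta$-automorphic functions to the operator
\[
\Delta_\theta f=\Delta f-4\pi i\,\omega(\nabla f)+4\pi^2|\omega|^2f
\]
on $S$. These operators are elliptic and self-adjoint, have a common domain, and
are polynomial in $\theta$. By standard perturbation theory
\cite[Ch.~VII]{Kat}, their eigenvalues are continuous. Near $0$, the simple
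eigenvalue $\lambda_0(\theta)$ and an eigenfunction $\phi_\theta\in L^2(S)$ with
$\phi_0=1$ depend smoothly on $\theta$. Pairing with the constant function gives
\[
\lambda_0(\theta)\int_S\phi_\theta=\langle\phi_\theta,\Delta_\theta1\rangle
=4\pi^2\int_S\phi_\theta|\omega|^2
=4\pi^2\,\theta\cdot Q\theta+O(|\theta|^3).
\]
Finally, $\int_S\phi_\theta=4\pi(g-1)+O(|\theta|)$ by the Gauss--Bonnet formula.
\end{proof}

Fix $\delta\in(0,\frac14]$ with $\delta<\lambda_1(0)$, and set
$\kappa(\theta)=\alpha(\lambda_0(\theta))$. Since
$\alpha(\lambda)=\lambda+O(\lambda^2)$, the function $\kappa$ has a
non-degenerate minimum at $0$, with the same quadratic part as $\lambda_0$. We
can therefore choose an open neighbourhood $B$ of $0$ in $\T^d$ on which $\kappa$
is smooth and real, with
\[
\lambda_1\ge\delta\qquad\text{and}\qquad0\le\kappa\le\delta/4.
\]
By the Morse lemma, we may also assume that $\kappa=|u|^2$ in some smooth
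coordinates $u$ on $B$.

\subsection{An approximate equation}

\begin{proposition}\label{prop:equation}
For $\theta\in B\setminus\{0\}$ we have
\begin{equation}\label{eq:approx}
|\partial_sF_s(\theta)+\kappa(\theta)F_s(\theta)|\le Ce^{-\delta s}.
\end{equation}
For each compact set $E\subset\T^d\setminus\{0\}$ there is $\eta>0$ such that
$|F_s|\le Ce^{-\eta s}$ on $E$.
\end{proposition}

\begin{proof}
Let $\theta\ne0$. By (F3), $H_\theta$ is an orthogonal sum of irreducible
subspaces, none of which is trivial. Let $v^j,w^j$ be the components of
$v_\theta,w_\theta$, so that $F_s(\theta)$ is the sum of the coefficients
$y_j(s)=\langle\rho(a_s)v^j,w^j\rangle$. The projections commute with $G$. Hence
the components are smooth vectors, and
\[
\sum_j\big(\|v^j\|_W+\|Xv^j\|_W\big)\|w^j\|_W
\le\big(\|v_\theta\|_W+\|Xv_\theta\|_W\big)\|w_\theta\|_W\le C.
\]
It thus suffices to estimate each $y_j$ by Lemma~\ref{lem:ode}.

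By Lemma~\ref{lem:spherical}, if the Casimir parameter $\lambda$ of a summand is
positive, then it is one of the $\lambda_n(\theta)$. For $\theta\in B$ this
leaves two cases. If $\lambda=\lambda_0(\theta)$, then Lemma~\ref{lem:ode}(i)
bounds $y_j'+\kappa y_j$. Otherwise $\lambda\notin(0,\delta)$, and
Lemma~\ref{lem:ode}(ii), applied to $v^j$ and to $Xv^j$, bounds $y_j$ and $y_j'$
separately. This proves~\eqref{eq:approx}.

For $\theta\in E$, no parameter lies in $(0,\eta)$, where
$\eta=\min(\frac14,\min_E\lambda_0)>0$. So Lemma~\ref{lem:ode}(ii) applies to
every summand.
\end{proof}

\section{Mixing asymptotics}\label{sec:proof}

\subsection{Smoothness of the amplitude}

\begin{proposition}\label{prop:amplitude}
There exist $\eta>0$ and $A\in\mathscr C_c^\infty(B)$, with
$A(0)=\vol(v)\vol(\overline w)$, such that
\[
\langle\rho(a_s)v,w\rangle
=\int_BA(\theta)\,e^{-s\kappa(\theta)}\diff\theta+O(e^{-\eta s}).
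\]
\end{proposition}

\begin{proof}
Choose $\psi\in\mathscr C_c^\infty(B)$ equal to $1$ near $0$. Define
$A_s=\psi e^{s\kappa}F_s$, extended by zero to $\T^d$, so that
\[
\partial_sA_s=\psi e^{s\kappa}(\partial_sF_s+\kappa F_s).
\]
Recall that $\kappa\le\delta/4$ on $B$. By \eqref{eq:approx} for the first bound,
and by Lemma~\ref{lem:growth} and the Leibniz rule for the second,
\[
|\partial_sA_s|_0\le Ce^{-3\delta s/4},\qquad
|\partial_sA_s|_{2k}\le C_k(1+s)^{4k+d}e^{\delta s/4}.
\]
The Cauchy--Schwarz inequality for Fourier coefficients now gives
\[
|\partial_sA_s|_k^2\le|\partial_sA_s|_0\,|\partial_sA_s|_{2k}
\le C_k(1+s)^{4k+d}e^{-\delta s/2}.
\]
Thus $\int_0^\infty|\partial_sA_s|_k\diff s<\infty$ for every $k$. It follows
that $A_s$ converges in every Sobolev norm, and so uniformly, to a smooth
function $A$ supported in the support of $\psi$. Moreover,
$|A_s-A|_0\le Ce^{-3\delta s/4}$.

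Insert $F_s=A_se^{-s\kappa}+(1-\psi)F_s$ into \eqref{eq:fourier}. The second term
is exponentially small by Proposition~\ref{prop:equation}. As $\kappa\ge0$,
replacing $A_s$ by $A$ in the first term changes the integral by
$O(e^{-3\delta s/4})$.

Finally, apply (F2) to the functions of mean zero in $H_0=L^2(M)$. We obtain
\[
A(0)=\lim_{s\to\infty}F_s(0)
=\int_Mv_0\diff\vol\int_M\overline{w_0}\diff\vol
=\vol(v)\vol(\overline w).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By Lemma~\ref{lem:spectrum}, the Jacobian of $u\mapsto\theta$ at $0$ has absolute
value $\big(\frac{g-1}{\pi}\big)^{d/2}\sigma(\Gamma_0)$. In the coordinates $u$,
the integral in Proposition~\ref{prop:amplitude} becomes
\[
\int_{\R^d}b(u)\,e^{-s|u|^2}\diff u
=s^{-\frac d2}\int_{\R^d}b\big(u/\sqrt s\,\big)\,e^{-|u|^2}\diff u,
\]
where $b\in\mathscr C_c^\infty(\R^d)$ and
$b(0)=\big(\frac{g-1}{\pi}\big)^{d/2}\sigma(\Gamma_0)A(0)$. Expand $b$ to order
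$2N+1$ by Taylor's formula, with remainder $O(|u|^{2N+2})$ on all of $\R^d$. The
terms of odd degree integrate to zero, and therefore
\begin{equation}\label{eq:geodesic}
\langle\rho(a_s)v,w\rangle
=\sum_{j=0}^N\frac{b_j}{s^{j+\frac d2}}+O\big(s^{-N-1-\frac d2}\big).
\end{equation}
The $b_j$ do not depend on $N$, and
\[
b_0=\pi^{\frac d2}b(0)
=(g-1)^{\frac d2}\sigma(\Gamma_0)\vol(v)\vol(\overline w).
\]

To pass to the horocycle flow, let
$J=\big(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\big)$. Multiplying the
matrices shows that, for $t>0$,
\[
\exp(tU)=\exp(V/t)\,a_{2\log t}\,J\exp(V/t).
\]
Since $\|\rho(\exp(\pm V/t))f-f\|\le\|Vf\|/t$ for $f\in\rapid$, and $\rho$ is
unitary on $L^2(M_0)$,
\[
\langle v\circ h_t,w\rangle
=\langle\rho(a_{2\log t})\,\rho(J)v,w\rangle+O(1/t).
\]
The rotation $J$ preserves $\xi$ and the volume, so $\rho(J)v$ belongs to
$\rapid$ and has the same integral as $v$. Applying \eqref{eq:geodesic} to
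$\rho(J)v$ and $w$, with $s=2\log t$, gives Theorem~\ref{thm:main}.\qed

\begin{thebibliography}{99}

\bibitem{BaLe} M.~Babillot and F.~Ledrappier, \emph{Geodesic paths and horocycle
flow on abelian covers}, in: Lie groups and ergodic theory (Mumbai, 1996), Tata
Inst. Fund. Res., 1998, 1--32.

\bibitem{Bar} V.~Bargmann, \emph{Irreducible unitary representations of the
Lorentz group}, Ann. of Math. \textbf{48} (1947), 568--640.

\bibitem{Bur} M.~Burger, \emph{Horocycle flow on geometrically finite surfaces},
Duke Math. J. \textbf{61} (1990), 779--803.

\bibitem{CLM} M.~Ceki\'c, T.~Lefeuvre and S.~Mu\~noz-Thon, \emph{Decay of
correlations on Abelian covers of isometric extensions of volume-preserving
Anosov flows}, arXiv:2603.06379 (2026).

\bibitem{DNP} D.~Dolgopyat, P.~N\'andori and F.~P\`ene, \emph{Asymptotic
expansion of correlation functions for $\Z^d$ covers of hyperbolic flows}, Ann.
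Inst. Henri Poincar\'e Probab. Stat. \textbf{58} (2022), 1244--1283.

\bibitem{FR} L.~Flaminio and D.~Ravotti, \emph{Abelian covers of hyperbolic
surfaces: equidistribution of spectra and infinite volume mixing asymptotics for
horocycle flows}, Nonlinearity \textbf{37} (2024), 075015; arXiv:2207.08263.

\bibitem{GGP} I.~M.~Gelfand, M.~I.~Graev and I.~I.~Pyatetskii-Shapiro,
\emph{Representation theory and automorphic functions}, Saunders, 1969.

\bibitem{HM} R.~Howe and C.~C.~Moore, \emph{Asymptotic properties of unitary
representations}, J. Funct. Anal. \textbf{32} (1979), 72--96.

\bibitem{JNS} D.~Jakobson, F.~Naud and L.~Soares, \emph{Large degree covers and
sharp resonances of hyperbolic surfaces}, Ann. Inst. Fourier \textbf{70} (2020),
523--596.

\bibitem{Kat} T.~Kato, \emph{Perturbation theory for linear operators}, 2nd ed.,
Springer, 1976.

\bibitem{KaSu} A.~Katsuda and T.~Sunada, \emph{Homology and closed geodesics in a
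compact Riemann surface}, Amer. J. Math. \textbf{110} (1988), 145--155.

\bibitem{Kna} A.~W.~Knapp, \emph{Representation theory of semisimple groups},
Princeton University Press, 1986.

\bibitem{OhPan} H.~Oh and W.~Pan, \emph{Local mixing and invariant measures for
horospherical subgroups on abelian covers}, Int. Math. Res. Not. (2019),
6036--6088.

\bibitem{PhSa} R.~Phillips and P.~Sarnak, \emph{Geodesics in homology classes},
Duke Math. J. \textbf{55} (1987), 287--297.

\bibitem{Rat} M.~Ratner, \emph{The rate of mixing for geodesic and horocycle
flows}, Ergodic Theory Dynam. Systems \textbf{7} (1987), 267--288.

\bibitem{Rav} D.~Ravotti, \emph{Asymptotics and limit theorems for horocycle
ergodic integrals \`a la Ratner} (with an appendix by E.~Corso), J. \'Ec.
polytech. Math. \textbf{10} (2023), 305--334.

\bibitem{Sar} O.~Sarig, \emph{Invariant Radon measures for horocycle flows on
Abelian covers}, Invent. Math. \textbf{157} (2004), 519--551.

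\end{thebibliography}

\end{document}
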